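\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{{\bf Classification of gauge and time symmetric semimartingales on Lie groups}}
\author{Claude}
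\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The c\`adl\`ag semimartingales on a Lie group which admit a given gauge symmetry group are completely determined. No assumption is made on the group, on its smooth action, on the filtration or on uniqueness for a martingale problem. A gauge symmetric semimartingale has conditionally independent increments, and is directed by a unique reduced invariant triplet, which is recovered from the path by ergodic averages. A necessary and sufficient condition in terms of ordinary characteristics is also given. Time symmetric semimartingales are shown to be exactly the mixtures of time symmetric L\'evy processes.
\end{abstract}

\section{Introduction}

The symmetries of a stochastic differential equation (SDE) depend on the transformations which preserve the law of its noise. For Brownian motion these include predictable rotations and predictable time changes compensated by a rescaling. Albeverio, De Vecchi, Morando and Ugolini \cite{ADMU1} extended both notions to a c\`adl\`ag semimartingale $Z$ on a Lie group $N$. Suppose that a Lie group $\G$ acts on $N$ by diffeomorphisms $\Xi_g$ fixing the identity. Then $\G$ is a \emph{gauge symmetry group} of $Z$ if the solution to $d\tilde Z_t=\Xi_{G_t}(dZ_t)$ has the law of $Z$ for every predictable locally bounded process $G$ in $\G$. \emph{Time symmetries} are defined in a similar way. Gauge symmetries are studied further in \cite{ADMU2}, and both notions are applied to the reduction of SDEs in \cite{ADMU3}. The range of this theory depends on the question which we answer here: which semimartingales have these symmetries?\\

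The main criterion of \cite{ADMU1} is Theorem 3.8, with its counterpart Theorem 4.7 for time symmetries. It compares, for every predictable $G$, the characteristics of $Z$ with their composition with the inverse of the solution map $Z\mapsto\tilde Z$. Its necessity is proved under a hypothesis on the filtration, and its sufficiency when the characteristics determine the law of $Z$. The criterion becomes an explicit system of equations for processes with independent increments, and for processes whose characteristics depend only on a component on which $\G$ acts trivially \cite[Theorems 3.12 and 3.18]{ADMU1}.

A complete answer is known for sign changes. Ocone \cite{Ocone} proved that a real c\`adl\`ag local martingale is invariant under predictable sign changes if and only if it has conditionally independent increments with symmetric jumps. He also showed that it suffices to test a single change of sign at each deterministic time (see \cite{CV,DEY,VY} for further results). We claim no novelty for this case, nor for rotations of continuous martingales. Two other lines of work are close to ours. For exchangeable and rotatable processes, the passage from deterministic to predictable invariance is treated in Kallenberg's book \cite{Kallenberg}. For a Markov process invariant under a group acting on its state space, Liao \cite{Liao09} showed that the angular part has independent increments given the radial part.\\

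We prove three results. The first one (Theorem \ref{thm_main}) characterizes gauge symmetry with no additional hypothesis. The explicit equations found in \cite{ADMU1} for independent increments are in fact satisfied, path by path, by the characteristics of every gauge symmetric semimartingale. They become sufficient when they are also required after conditioning on any gauge invariant event. Some such addition is unavoidable: there are two equivalent laws with the same characteristics of which only one is gauge symmetric.

The second result is a classification (Theorems \ref{thm_main} and \ref{thm_laws}). Gauge symmetric laws are in bijection with the laws of certain random triplets $(B,C,\eta)$, which we call reduced and invariant. Given the triplet, $Z$ has independent increments. The drift $B$ may have infinite variation. The group $\G$ need not be compact or amenable, and its action need not be by automorphisms. For non-compact groups a conditionally Poisson component appears which has no analogue in Ocone's theorem.

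The third result (Theorem \ref{thm_time}) is that the time symmetric semimartingales are exactly the mixtures of time symmetric L\'evy processes.\\

The plan is the following. In Section \ref{sec_dev} we encode $Z$ by a process in the Lie algebra and a jump measure, and we introduce directing triplets. Section \ref{sec_gauge} contains the results on gauge symmetries and three examples. Section \ref{sec_time} deals with time symmetries.

\section{Semimartingales on Lie groups and their developments}\label{sec_dev}

Lie groups are second countable, filtrations satisfy the usual conditions, and generated filtrations are tacitly augmented. Semimartingales on $N$ start at the identity $1_N$, and $\Delta Z_t=Z_tZ_{t-}^{-1}$. For random measures we use the notation of \cite{JS}; thus $\varphi*\mu_t$ is the integral of $\varphi$ over $(0,t]\times N$. Uniform convergence on compact time intervals in probability is abbreviated to ucp.

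Three standard facts are used without further comment. Quadratic variations and stochastic integrals of locally bounded processes are the same in two nested filtrations when they are defined in both. A local martingale with bounded jumps, null at $0$, remains a local martingale in any smaller filtration to which it is adapted. Finally, by Lenglart's inequality, locally square integrable martingales null at $0$ tend to $0$ ucp if their predictable brackets tend to $0$ in probability.

\subsection{The development of a semimartingale}

We identify the Lie algebra $\n$ of $N$ with $\R^n$ by a basis $Y_1,\dots,Y_n$ of right-invariant vector fields. As Hunt functions we take a smooth compactly supported map $h:N\to\n$ with $h(\exp x)=x$ near $0$. Put $N^\times=N\setminus\{1_N\}$ and $\ell=1\wedge\operatorname{dist}(1_N,\cdot)^2$, for a right-invariant Riemannian metric. Let $\CC$ be the space of continuous functions on $N$ bounded in modulus by a multiple of $\ell$.

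We denote by $\DD$ the set of triples $\xi=(x,a,\mu)$ of the following kind. The path $x$ is c\`adl\`ag in $\n$, the path $a$ is continuous in the symmetric matrices, and $x_0=0$, $a_0=0$. The measure $\mu=\sum_t\delta_{(t,j_t)}$ on $(0,\infty)\times N^\times$ has at most one atom at each time, and $\ell*\mu_t<\infty$ for all $t$. At the remaining times we put $j_t=1_N$. The real paths
$$x^\alpha,\qquad a^{\alpha\beta},\qquad f*\mu\quad(f\in\CC)$$
are called the \emph{coordinates} of $\xi$. Their values generate the $\sigma$-field of $\DD$. We write $\theta_s\xi$ for the element of $\DD$ formed by the increments of $\xi$ after time $s$.

A \emph{development} is an adapted random element $D=(X,A,\mu)$ of $\DD$ such that $X$ is a semimartingale, $A=[X,X]^c$ and $\Delta X_t=h(j_t)$.\\

Let $Z$ be a semimartingale on $N$. Consider smooth functions $\varphi_k$ on $N$ with $\varphi_k(1_N)=0$, depending continuously, with their derivatives, on a parameter $k$, and a predictable locally bounded process $K$ of parameters. Embed $N$ in a Euclidean space and extend $\overline\varphi_k(z',z)=\varphi_k(z'z^{-1})$ smoothly. The canonical SDEs of \cite{ADMU1,ADMU2}, which go back to Cohen \cite{Cohen}, are based on the integral
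\begin{eqnarray*}
\int\varphi_{K}(dZ)&=&\int\partial_{z'^i}\overline\varphi_K(Z_-,Z_-)\,dZ^i+\frac12\int\partial_{z'^iz'^l}\overline\varphi_K(Z_-,Z_-)\,d[Z^i,Z^l]^c\\
&&+\sum\left(\varphi_K(\Delta Z)-\partial_{z'^i}\overline\varphi_K(Z_-,Z_-)(Z^i-Z^i_-)\right).
\end{eqnarray*}
The \emph{development of $Z$} is given by $X=\int h(dZ)$, $A=[X,X]^c$ and $j=\Delta Z$. It is a variant of the stochastic logarithm of \cite{Estrade,HL}.

The integral is linear in $\varphi$. It equals $[X^\alpha,X^\beta]$ for $\varphi=h^\alpha h^\beta$, and it equals $\sum\varphi_K(\Delta Z)$ when the first two derivatives of $\varphi$ vanish at $1_N$. Hence Taylor's formula gives
\begin{equation}\label{eq_integral}
\int\varphi_K(dZ)=\int\partial_\alpha\varphi_K\,dX^\alpha+\frac12\int\partial_{\alpha\beta}\varphi_K\,dA^{\alpha\beta}+\sum\left(\varphi_K(j)-\partial_\alpha\varphi_K\,h^\alpha(j)\right),
\end{equation}
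where the derivatives are those of $\varphi_k\circ\exp$ at $0$. Take $\varphi_k(y)=f(yk)-f(k)$ and $K=Z_-$. By It\^o's formula we obtain, for all $f\in C^\infty(N)$,
\begin{equation}\label{eq_ito}
\begin{array}{rcl}
f(Z)&=&\displaystyle f(1_N)+\int Y_\alpha f(Z_-)\,dX^\alpha+\frac12\int Y_\alpha Y_\beta f(Z_-)\,dA^{\alpha\beta}\\[2mm]
&&\displaystyle+\sum\left(f(jZ_-)-f(Z_-)-h^\alpha(j)Y_\alpha f(Z_-)\right).
\end{array}
\end{equation}
Therefore the characteristics of $Z$ in the sense of \cite[Definition 3.4]{ADMU1} are $(b,A,\nu)$, where $b$ is the predictable finite variation part of $X$ and $\nu$ is the compensator of $\mu$.

\begin{proposition}\label{prop_dev}
For every development $D$, equation \eqref{eq_ito} has a unique solution $Z$. It is defined for all times and its development is $D$. Two semimartingales on $N$ have the same law if and only if their developments do. Moreover $Z_tZ_s^{-1}$ is almost surely a measurable function of the increments of $D$ on $(s,t]$.
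\end{proposition}
\begin{proof}
Fix a small $\varepsilon>0$, and call a jump large if it lies outside $\exp\{|x|<\varepsilon\}$. Large jumps do not accumulate. Put $\sigma_0=0$ and suppose that $Z$ is known up to $\sigma_k$. By right invariance, $Z_tZ_{\sigma_k}^{-1}$ has to solve the same equation after $\sigma_k$, starting from $1_N$. Let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which a large jump occurs or this process leaves $\exp\{|x|<\varepsilon\}$. Before $\sigma_{k+1}$ the equation, read in the exponential chart, is a Marcus equation driven by $X$, whose vector fields may be taken smooth and compactly supported. Such an equation has a unique solution \cite[Theorem 3.2]{KPP}. At time $\sigma_{k+1}$ we must put $Z=jZ_-$.

Adding up the increments of the solutions to these Marcus equations over the intervals $(\sigma_k,\sigma_{k+1}]$ gives a process
$$R=\int H\,dX+\int H'\,dA+\sum O(|\Delta X|^2),$$
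with $H,H'$ bounded and predictable. So $R$ is c\`adl\`ag on $[0,\infty)$. On $\{\sup_k\sigma_k<\infty\}$ we would have $|R_{\sigma_{k+1}}-R_{\sigma_k}|\geq\varepsilon$ for all large $k$, which is impossible. Hence there is no explosion.

A solution $Z$ to \eqref{eq_ito} determines $D$. Indeed its jumps give $j$. Next let $f$ run over the components $f^i$ of an embedding, so that the matrix $(Y_\alpha f^i)$ has a smooth left inverse. Then the brackets $[f^i(Z),f^l(Z)]^c$ give $A$, and \eqref{eq_ito} gives $X$. Thus $D$ is the development of $Z$.

By Stricker's theorem the two constructions $Z\mapsto D$ and $D\mapsto Z$ can be carried out on the canonical spaces, with their natural filtrations. They are therefore given by measurable maps which depend only on the law of the argument. The last assertion follows because $Z_{s+\cdot}Z_s^{-1}$ has development $\theta_sD$.
\end{proof}

\subsection{Gauge transformations of developments}

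Let $\Xi$ be a smooth action of a Lie group $\G$ on $N$, with $\Xi_g(1_N)=1_N$. Denote by $\Upsilon_g$ and $O_g$ the first and second derivatives of $h\circ\Xi_g\circ\exp$ at $0$, write $O_g(a)^\alpha=O^\alpha_{g,\beta\gamma}a^{\beta\gamma}$, and put
$$\rho_g=h\circ\Xi_g-\Upsilon_gh.$$
Both $|\rho_g|$ and $\ell\circ\Xi_g$ are bounded by a multiple of $\ell$, locally uniformly in $g$.

\begin{lemma}\label{lem_transform}
If $G$ is predictable and locally bounded in $\G$, the solution to $d\tilde Z_t=\Xi_{G_t}(dZ_t)$ exists for all times. Its development $D^G$ is given by
\begin{equation}\label{eq_transform}
X^G=\int\Upsilon_G\,dX+\frac12\int O_G(dA)+\sum\rho_G(j),\qquad A^G=\int\Upsilon_G\,dA\,\Upsilon_G^T,\qquad j^G=\Xi_G(j).
\end{equation}
\end{lemma}
\begin{proof}
Since $\Delta X^G=h(j^G)$, these formulas define a development. The SDE means that, for every smooth $f$,
$$f(\tilde Z)-f(1_N)=\int\varphi_{(G,\tilde Z_-)}(dZ),\qquad\varphi_{(g,k)}(y)=f(\Xi_g(y)k)-f(k).$$
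By \eqref{eq_integral} and the chain rule, this is equation \eqref{eq_ito} for $D^G$. Proposition \ref{prop_dev} concludes the proof.
\end{proof}

A \emph{step gauge} is a left-continuous function $\gamma:(0,\infty)\to\G$ which is constant on each of finitely many intervals covering $(0,\infty)$. For $G=\gamma$, formulas \eqref{eq_transform} define a measurable map $T_\gamma:\DD\to\DD$. By the chain rule and the identity $\rho_{gk}=\Upsilon_g\rho_k+\rho_g\circ\Xi_k$, we have $T_\gamma T_{\gamma'}=T_{\gamma\gamma'}$.

We write $T_g$ if $\gamma\equiv g$, and $T_{g,s}$ if $\gamma$ is the identity on $(0,s]$ and $g$ afterwards. For a coordinate $U$ we put $U^g=U\circ T_g$. This is a linear combination of coordinates, and its values are continuous in $g$. The same letters $U$ and $U^g$ denote the processes $U(D)$ and $U^g(D)$, which have bounded jumps.

\subsection{Directing triplets}

\begin{definition}\label{def_direct}
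A \emph{triplet} is an adapted triple $(B,C,\eta)$, where $B$ is a semimartingale in $\n$, $C$ is a continuous matrix process with positive semidefinite increments, $B_0=0$, $C_0=0$, and $\eta$ is a random measure on $(0,\infty)\times N^\times$ such that
$$\ell*\eta_t<\infty,\qquad\eta(\{t\}\times N^\times)\leq1,\qquad\Delta B_t=\int h(z)\,\eta(\{t\},dz).$$
The triplet \emph{directs} the $\F_t$-semimartingale $Z$ if there is a filtration $\HH_t\supset\F_t$ such that the whole triplet is $\HH_0$-measurable, $\eta$ is the $\HH_t$-compensator of $\mu$, and $M=X-B$ is an $\HH_t$-local martingale with $[M,M]^c=C$.
\end{definition}

Since $B$ may have infinite variation, $Z$ need not be an $\HH_t$-semimartingale. Deterministic drifts of infinite variation are familiar from \cite{Feinsilver,Liao14} and \cite[Section II.5]{JS}. Comparing jumps, we see that in Definition \ref{def_direct}
\begin{equation}\label{eq_decomposition}
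X=B+W+h*(\mu-\eta),
\end{equation}
where $W$ is a continuous $\HH_t$-local martingale with bracket $C$. The last two terms are $\F_t$-adapted, and so they are also $\F_t$-local martingales.

We denote by $\eta^c$ the restriction of $\eta$ to the times $t$ with $\eta(\{t\}\times N^\times)=0$. We denote by $\overline\eta_t$ the probability on $N$ obtained from $\eta(\{t\}\times\cdot)$ by placing the missing mass at $1_N$.

\begin{lemma}\label{lem_direct}
Suppose that $(B,C,\eta)$ directs $Z$. Then $A=[B,B]^c+C$, and $Z$ has independent increments given $\HH_0$. The conditional law of $D|_{[0,t]}$ given $\HH_0$ depends only on the triplet up to time $t$, and the law of the triplet determines the law of $Z$. Conversely, every triplet directs some semimartingale on an extension of its probability space.
\end{lemma}
\begin{proof}
The bracket $[B^\alpha,W^\beta]_t$ is the limit in probability of the sums $\sum_i\Delta_iB^\alpha\Delta_iW^\beta$ over dyadic partitions of $[0,t]$. Each sum is the integral of an $\HH_0$-measurable step process with respect to $W^\beta$. Its bracket is at most $(\max_i\tr\Delta_iC)\sum_i|\Delta_iB|^2$, which tends to $0$ in probability. So $[B,W]=0$, and \eqref{eq_decomposition} gives $A=[B,B]^c+C$.

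For $u\in\R^n$ and $f\in\CC$, the real $\HH_t$-semimartingale $V=u\cdot M+f*\mu$ has $\HH_0$-measurable characteristics. Put $w=u\cdot h+f$. The L\'evy--Khintchine formula for such semimartingales \cite[Theorems II.4.15 and II.6.6]{JS} reads
\begin{eqnarray*}
\EE[e^{i(V_t-V_s)}\mid\HH_s]&=&\exp\left(-\frac12u^T(C_t-C_s)u+\int_{(s,t]\times N^\times}(e^{iw}-1-iu\cdot h)\,d\eta^c\right)\\
&&\times\prod_{s<r\leq t}e^{-iu\cdot\Delta B_r}\int e^{iw}\,d\overline\eta_r.
\end{eqnarray*}
This formula gives the conditional independence of the increments of $D$ and their conditional laws. The assertions about $Z$ follow from Proposition \ref{prop_dev}.

For the converse, let the triplet be given with a filtration $\mathcal{E}_t$. Conditionally on $\mathcal{E}_\infty$, take the following independent objects: a continuous centred Gaussian process $W$ with independent increments and covariance $C$; a Poisson measure with intensity $\eta^c$; and, at each of the countably many times $t$ charged by $\eta$, a jump with law $\overline\eta_t$. Let $\mu$ collect the Poisson points and those jumps which differ from $1_N$. Almost surely it has at most one atom at each time, and $\ell*\mu_t<\infty$.

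Let $\F_t$ be generated by $\mathcal{E}_t$ and $(W,\mu)|_{[0,t]}$, and let $\HH_t$ be generated by $\F_t$ and $\mathcal{E}_\infty$. In the filtration $\HH_t$, the process $W$ is a local martingale with bracket $C$, and $\eta$ is the compensator of $\mu$. The conditional law of $(W,\mu)|_{[0,t]}$ is $\mathcal{E}_t$-measurable, so $\mathcal{E}_t$-martingales are $\F_t$-martingales, and $B$ is an $\F_t$-semimartingale. Hence \eqref{eq_decomposition} defines an $\F_t$-semimartingale with $\Delta X=h(j)$, and Proposition \ref{prop_dev} provides $Z$.
\end{proof}

\section{Gauge symmetries}\label{sec_gauge}

\subsection{Characterization of gauge symmetric semimartingales}

Following \cite[Definition 3.1]{ADMU1}, we call $Z$ \emph{gauge symmetric} with respect to $\F_t$ if the solution to $d\tilde Z_t=\Xi_{G_t}(dZ_t)$ has the law of $Z$ for every $\F_t$-predictable locally bounded $G$. By Proposition \ref{prop_dev}, this means that $D^G$ has the law of $D$.

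The \emph{invariance equations} for a triple $(b,a,\nu)$ are
\begin{equation}\label{eq_invariance}
(\Upsilon_g-1)b+\frac12O_g(a)+\rho_g*\nu=0,\qquad\Upsilon_ga\Upsilon_g^T=a,\qquad\Xi_{g*}\nu=\nu\qquad(g\in\G).
\end{equation}
After a change of variable in the integral, they are the equations of \cite[Theorem 3.12]{ADMU1}. By continuity, it suffices to check them for a countable dense set of $g$.

Let $\n_0\subset\n$ be the space of vectors fixed by all the $\Upsilon_g$, and let $\n_b\supset\n_0$ be the space of vectors with bounded orbit. If a positive semidefinite matrix $a$ satisfies the second equation in \eqref{eq_invariance}, its range is an invariant subspace. This range lies in $\n_b$, because the squared Hilbert--Schmidt norm of $\Upsilon_ga^{1/2}$ equals $\tr a$ for all $g$.

\begin{definition}
A triplet $(B,C,\eta)$ is \emph{invariant} if $(B,[B,B]^c+C,\eta)$ satisfies \eqref{eq_invariance} almost surely. An invariant triplet is \emph{reduced} if almost surely, for all $t$,
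\begin{itemize}
\item[(R1)] the range of $C_t$ meets $\n_0$ only at $0$;
\item[(R2)] every $\Xi$-invariant Borel subset of $N$ has $\overline\eta_t$-measure $0$ or $1$;
\item[(R3)] every $\Xi$-invariant Borel subset of $N^\times$ has $\eta^c((0,t]\times\cdot)$-measure $0$ or $\infty$.
\end{itemize}
\end{definition}

Condition (R3) is the classical condition for the ergodicity of a Poisson suspension (see, e.g., \cite{AR}).

We denote by $\I$ the $\sigma$-field of \emph{invariant events}. These are the events $\{D\in E_0\}$, where $E_0\subset\DD$ is measurable and $T_\gamma E_0=E_0$ for every step gauge $\gamma$.

\begin{theorem}\label{thm_main}
Let $\Xi$ be any smooth action of a Lie group $\G$ on $N$ which fixes $1_N$, and let $Z$ be a semimartingale on $N$ for any filtration $\F_t$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $Z$ is gauge symmetric with respect to $\F_t$.
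\item[(b)] For all $g\in\G$ and $s\geq0$, $T_{g,s}D$ and $D$ have the same conditional law given $\F_s$.
\item[(c)] For every $E\in\I$ with $\PP(E)>0$, the characteristics of $Z$ under $\PP(\cdot\mid E)$ satisfy \eqref{eq_invariance} almost surely on $E$.
\item[(d)] $Z$ is directed by an invariant triplet.
\end{itemize}
In this case $Z$ is directed by exactly one reduced invariant triplet, and this triplet generates $\I$ up to null sets.
\end{theorem}

The main step is (c)$\Rightarrow$(d). There we must show that the compensator of $\mu$ in the filtration enlarged by $\I$ is an invariant functional of the path, and find a drift with the same property. For compact $\G$ one could integrate the transformed paths against the Haar measure. The next subsection provides a substitute for an arbitrary group.

\subsection{Ergodic averages over the gauge group}

Given finitely supported probabilities $q_m$ on $\G$, a function $\varphi$ on $N$ and a coordinate $U$, we write
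$$\overline\Upsilon_m=\sum_kq_m(k)\Upsilon_k,\qquad\varphi_m=\sum_kq_m(k)\,\varphi\circ\Xi_k,\qquad U_{(m)}=\sum_kq_m(k)\,U^k.$$

\begin{lemma}\label{lem_average}
The sequence $q_m$ can be chosen so that the following statements hold.
\begin{enumerate}
\item On $\n_b$ the maps $\overline\Upsilon_m$ converge to a projection $\Pi$ onto $\n_0$, and $\Pi\Upsilon_g=\Upsilon_g\Pi=\Pi$.
\item For every bounded Borel function $\varphi$ with $\varphi(1_N)=0$ there is a bounded $\Xi$-invariant Borel function $\varphi^*$, with $\varphi^*(1_N)=0$, having this property. Whenever $\kappa$ is an invariant Radon measure on $N^\times$ and $\varphi\in L^2(\kappa)$, the function $\varphi^*$ is the orthogonal projection of $\varphi$ on the invariant vectors of $L^2(\kappa)$, and $\varphi_m\circ\Xi_g\to\varphi^*$ in $L^2(\kappa)$ for all $g$.
\item Let $U$ be a coordinate. If $U_{(m)}(T_gD)$ converges ucp to the same process $L$ for every $g\in\G$, then $L$ is indistinguishable from an $\I$-measurable process.
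\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a probability on a countable dense subgroup of $\G$ which charges each of its points. Put $p_m=m^{-1}\sum_{i<m}p^{*i}$, and choose $q_m$ with $\|q_m-p_m\|_1\leq1/m$.

Suppose that $\G$ acts, on the left or on the right, strongly continuously and by linear isometries on a Hilbert space. The $p$-average of the action is a contraction. By strict convexity and by density, its fixed vectors are the $\G$-invariant vectors. By the mean ergodic theorem the $p_m$-averages, and hence the $q_m$-averages, converge strongly to the orthogonal projection on these vectors. On $\n_b$ the $\Upsilon_g$ form a bounded group, so they preserve a scalar product. This proves statement 1.

Let $\lambda$ be a probability on $\G$ equivalent to the Haar measure, and put
$$\varphi^*(z)=\operatorname*{ess\,sup}_{g}\ \limsup_m\varphi_m(\Xi_g(z)),$$
the essential supremum being taken with respect to $\lambda$. This function is Borel. It is invariant, since right translations preserve $\lambda$-null sets. Given $\kappa$, the action on $L^2(\kappa)$ is strongly continuous, by the density of $C_c(N^\times)$. So $\varphi_m$ converges in $L^2(\kappa)$ to the projection $P\varphi$. The Dunford--Schwartz theorem \cite[Theorem VIII.6.6]{DS} states that the Ces\`aro averages of the powers of an operator which contracts $L^1$ and $L^\infty$ converge almost everywhere on $L^2$ functions. As $\varphi$ is bounded, it follows that $\varphi_m\to P\varphi$ $\kappa$-almost everywhere. For each $g$ we then have $\varphi_m\circ\Xi_g\to P\varphi$ in both senses. By Fubini's theorem $\varphi^*=P\varphi$ $\kappa$-almost everywhere, which proves statement 2.

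In statement 3 the convergence holds in $\PP\otimes\lambda$-measure, and so almost everywhere along a subsequence. Let $\DD'$ be the set of $\xi\in\DD$ such that, along this subsequence, $U_{(m)}(T_g\xi)$ converges locally uniformly for $\lambda$-almost every $g$ to a limit $\Phi(\xi)$ independent of $g$. Put $\Phi=0$ outside $\DD'$. By the Cauchy criterion and Fubini's theorem, $\DD'$ and $\Phi$ are measurable, and $L=\Phi(D)$ almost surely. If a step gauge $\gamma$ equals $g_i$ on an interval, then $U_{(m)}(T_gT_\gamma\xi)$ has on this interval the same increments as $U_{(m)}(T_{gg_i}\xi)$. So $\xi\in\DD'$ implies $T_\gamma\xi\in\DD'$ and $\Phi(T_\gamma\xi)=\Phi(\xi)$. Since the step gauges form a group, $\Phi$ is invariant on all of $\DD$.
\end{proof}

It is essential below that $\varphi^*$ does not depend on $\kappa$, since $\kappa$ will be random.

\begin{lemma}\label{lem_reduced}
Let $\eta$ be the compensator of $\mu$ in some filtration, and suppose that it is almost surely $\Xi$-invariant. Then (R2) and (R3) hold if and only if
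\begin{equation}\label{eq_reduced}
\varphi^**(\mu-\eta)=0\qquad\mbox{for all }\varphi\in\CC\cup\{h^1,\dots,h^n\}.
\end{equation}
In this case $(\varphi_m\circ\Xi_g)*(\mu-\eta)\to0$ ucp for all these $\varphi$ and all $g$.
\end{lemma}
\begin{proof}
Let $\psi$ be bounded, with $\psi(1_N)=0$ and $\psi^2*\eta_t<\infty$ for all $t$. By \cite[Theorem II.1.33]{JS},
\begin{equation}\label{eq_bracket}
\langle\psi*(\mu-\eta)\rangle_t=\psi^2*\eta^c_t+\sum_{s\leq t}\operatorname{Var}_{\overline\eta_s}(\psi)\leq\psi^2*\eta_t.
\end{equation}
The function $\varphi^*$ is invariant and square integrable. Under (R2) and (R3) it is therefore $\overline\eta_s$-almost surely constant and $\eta^c$-almost everywhere zero, and \eqref{eq_reduced} follows.

Conversely, apply \eqref{eq_reduced} and \eqref{eq_bracket} to a countable subset of $C_c(N^\times)$ which is dense in $L^2(\kappa)$ for every Radon measure $\kappa$. Almost surely, for all $t$, the projections of these functions on the invariant vectors vanish in $L^2(\eta^c((0,t]\times\cdot))$ and are constant in $L^2(\overline\eta_t)$. By density, the same holds for the indicator of any invariant subset of $N^\times$ of finite measure, which is its own projection. This gives (R3) and (R2).

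The last assertion follows from \eqref{eq_bracket} with $\psi=\varphi_m\circ\Xi_g-\varphi^*$, and from Lemma \ref{lem_average} with $\kappa=\eta((0,t]\times\cdot)$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We begin with a reformulation of \eqref{eq_invariance}. Let $\QQ\ll\PP$, and let $(b,A,\nu)$ be the characteristics of $Z$ under $\QQ$. For the three kinds of coordinates, the predictable finite variation part of $U^g-U$ under $\QQ$ is a component of
$$(\Upsilon_g-1)b+\frac12O_g(A)+\rho_g*\nu,\qquad\Upsilon_gA\Upsilon_g^T-A,\qquad(f\circ\Xi_g-f)*\nu.$$
Hence these characteristics satisfy \eqref{eq_invariance} if and only if
\begin{equation}\label{eq_martingale}
U^g-U\mbox{ is a $\QQ$-local martingale for every $g$ and every coordinate $U$.}
\end{equation}

\emph{(a)$\Rightarrow$(b).} For $F\in\F_s$, let $G$ be $g$ on $F\times(s,\infty)$ and the identity elsewhere. Then $D^G=T_{g,s}D$ on $F$ and $D^G=D$ outside $F$. Since $D^G$ has the law of $D$, we get $\EE[1_F\Phi(T_{g,s}D)]=\EE[1_F\Phi(D)]$ for every bounded measurable $\Phi$.\\

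\emph{(b)$\Rightarrow$(c).} Multiplying $\Phi$ by the indicator of an invariant set, we see that (b) also holds under $\QQ=\PP(\cdot\mid E)$. Put $K=U^g-U$, let $c$ bound the jumps of $U$ and $U^g$, and let $\chi$ be a bounded Borel function equal to the identity on $[-c-1,c+1]$. On the grid $t_i=i2^{-m}$, the process
$$S^m_{t_k}=\sum_{i<k}\left(\chi(U^g_{t_{i+1}}-U^g_{t_i})-\chi(U_{t_{i+1}}-U_{t_i})\right)$$
is a $\QQ$-martingale, by (b) with $s=t_i$. The paths are c\`adl\`ag. So, for each path and each compact interval, $S^m=K$ at the grid points of that interval when $m$ is large.

Let $\tau=\inf\{t:|K_t|>R\}$, and let $\sigma_m$ be the first grid point $t$ such that $t>\tau$ or $|S^m_t|>R$. The martingale $S^m$ stopped at $\sigma_m$ is bounded by $R+2\sup|\chi|$. For dyadic $t$ and large $m$ we have $t\wedge\tau\leq t\wedge\sigma_m\leq(t\wedge\tau)+2^{-m}$, and therefore $S^m_{t\wedge\sigma_m}\to K_{t\wedge\tau}$. By bounded convergence and right continuity, $K$ stopped at $\tau$ is a $\QQ$-martingale. Letting $R\to\infty$ gives \eqref{eq_martingale}.\\

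\emph{(c)$\Rightarrow$(d).} Let $\HH_t$ be generated by $\F_t$ and $\I$. With $\tau$ as above, $U^g-U$ stopped at $\tau$ is bounded, and by \eqref{eq_martingale} it is a martingale under every $\PP(\cdot\mid E)$, $E\in\I$. So every $U^g-U$ is an $\HH_t$-local martingale. In particular $A$ is invariant, and so is the $\HH_t$-compensator $\eta$ of $\mu$.

We first treat the jumps. Let $\varphi$ be as in \eqref{eq_reduced}, and put $\psi=\varphi^*1_{\{|\varphi^*|>\varepsilon\}}$. Then $|\psi|*\eta_t\leq\varepsilon^{-1}\varphi^2*\eta_t<\infty$, so $\psi*\mu$ has locally integrable variation. As $\psi$ is invariant, step gauges do not change $\psi*\mu$. This process is therefore $\HH_0$-measurable, hence predictable, hence equal to its compensator $\psi*\eta$. Letting $\varepsilon\to0$ and using \eqref{eq_bracket}, we obtain \eqref{eq_reduced}. By Lemma \ref{lem_reduced}, conditions (R2) and (R3) hold and, for all $f\in\CC$ and all $g$,
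\begin{equation}\label{eq_limit_jumps}
(f_m\circ\Xi_g)*\mu=f*\eta+(f_m\circ\Xi_g)*(\mu-\eta)\longrightarrow f*\eta\quad\mbox{ucp}.
\end{equation}
The left-hand side is $U_{(m)}(T_gD)$ for the coordinate $U=f*\mu$.

We now treat the drift. Consider the $\HH_t$-local martingales
$$L_{m,g}=\sum_kq_m(k)X^{kg}-X.$$
The jumps of $L_{m,g}$ are $(h_m\circ\Xi_g-h)(j_t)$. By invariance, $h_m\circ\Xi_g-h$ has integral $0$ with respect to each $\eta(\{t\}\times\cdot)$. So the purely discontinuous part of $L_{m,g}$ is $(h_m\circ\Xi_g-h)*(\mu-\eta)$, which converges ucp to $-h*(\mu-\eta)$ by Lemma \ref{lem_reduced}.

The brackets of the continuous parts can be computed from \eqref{eq_transform}, in the filtration $\F_t$:
$$\langle L^c_{m,g}-L^c_{m',g'}\rangle=\Theta A\Theta^T,\qquad\Theta=\overline\Upsilon_m\Upsilon_g-\overline\Upsilon_{m'}\Upsilon_{g'}.$$
The range of $A_t$ lies in $\n_b$, on which $\Theta\to0$ as $m,m'\to\infty$. Hence $L^c_{m,g}$ converges ucp to a continuous $\HH_t$-local martingale $-W$ which does not depend on $g$. Its bracket is
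$$C=\lim_m(\overline\Upsilon_m-1)A(\overline\Upsilon_m-1)^T=(1-\Pi)A(1-\Pi)^T,$$
where $\Pi$ is extended linearly to $\n$ in any way. We have proved that, for all $g$,
\begin{equation}\label{eq_limit_drift}
\sum_kq_m(k)X^{kg}\longrightarrow B:=X-W-h*(\mu-\eta)\quad\mbox{ucp}.
\end{equation}

By \eqref{eq_limit_jumps}, \eqref{eq_limit_drift} and statement 3 of Lemma \ref{lem_average}, $\eta$ and $B$ are $\F_t$-adapted and $\I$-measurable. The same statement applies to $A$, since $A^g=A$ for all $g$, and so $C$ is $\I$-measurable too. The $\HH_t$-local martingale $M=X-B$ is $\F_t$-adapted and has bounded jumps, so $B$ is an $\F_t$-semimartingale. Its jumps are $\int h(z)\eta(\{t\},dz)$. Thus $(B,C,\eta)$ is a triplet directing $Z$, and $A=[B,B]^c+C$ by Lemma \ref{lem_direct}. Finally,
$$(\Upsilon_g-1)B+\frac12O_g(A)+\rho_g*\eta=(X^g-X)-(\Upsilon_g-1)M-\rho_g*(\mu-\eta).$$
The left-hand side is $\HH_0$-measurable and the right-hand side is an $\HH_t$-local martingale null at $0$, so both vanish. The triplet is therefore invariant. It is reduced, because the range of $C_t$ lies in $\n_b\cap\ker\Pi$. It generates $\I$: for $E\in\I$, Lemma \ref{lem_direct} shows that $1_E=\PP(E\mid\HH_0)$ is almost surely a function of the triplet.\\

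\emph{(d)$\Rightarrow$(a).} Let an invariant triplet $(B,C,\eta)$ direct $Z$. By \eqref{eq_invariance}, each $(\Upsilon_g-1)B$ has finite variation. The space $\n_0$ is the intersection of finitely many of the kernels of the maps $\Upsilon_g-1$. Hence, for a fixed complement of $\n_0$, we have $B=B^0+B^1$ with $B^0$ in $\n_0$ and $B^1$ of finite variation. In particular $[B,B]^c=[B^0,B^0]^c$ is invariant, and so is $C$.

Fix $\omega$, and let $\zeta$ be the measure on $(0,\infty)$ with distribution function $\operatorname{var}(B^1)+\tr A+\ell*\eta$. Write
$$dB^1=\dot B\,d\zeta,\qquad dA=\dot A\,d\zeta,\qquad dC=\dot C\,d\zeta,\qquad\eta(dt,dz)=\zeta(dt)\kappa_t(dz).$$
For $\zeta$-almost every $t$ we have
$$(\Upsilon_g-1)\dot B_t+\frac12O_g(\dot A_t)+\int\rho_g\,d\kappa_t=0,\qquad\Upsilon_g\dot C_t\Upsilon_g^T=\dot C_t,\qquad\Xi_{g*}\kappa_t=\kappa_t,$$
first for a countable dense set of $g$ and then, by continuity, for all $g$. Given a predictable locally bounded $G$, we can thus substitute $g=G_t(\omega)$ and integrate. By the first identity and \eqref{eq_transform},
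\begin{equation}\label{eq_XG}
X^G=B+\int\Upsilon_G\,dM+\rho_G*(\mu-\eta).
\end{equation}
So $X^G-B$ is an $\HH_t$-local martingale. By the second identity its continuous bracket is $C$. The compensator of the jump measure of $D^G$ is the image of $\eta$ under $(t,z)\mapsto(t,\Xi_{G_t}(z))$, which is $\eta$ by the third identity. Hence $\tilde Z$ and $Z$ are directed by the same triplet, and they have the same law by Lemma \ref{lem_direct}.\\

\emph{Uniqueness.} Let $(B,C,\eta)$ be any reduced invariant triplet directing $Z$. By \eqref{eq_decomposition} and \eqref{eq_XG},
$$X^g=B+\Upsilon_gW+(h\circ\Xi_g)*(\mu-\eta).$$
The range of $C_t$ is an invariant subspace of $\n_b$, so $\Pi$ maps it into its intersection with $\n_0$, which is $\{0\}$ by (R1). Hence $\overline\Upsilon_mW\to0$ ucp. Together with Lemmas \ref{lem_reduced} and \ref{lem_direct}, this gives
\begin{equation}\label{eq_recover}
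B=\lim_m\sum_kq_m(k)X^k,\qquad f*\eta=\lim_mf_m*\mu\quad(f\in\CC),\qquad C=A-[B,B]^c.
\end{equation}
So the triplet is determined by $Z$.
\end{proof}

\subsection{Gauge symmetric laws}

We call a law \emph{gauge symmetric} if it is the law of a semimartingale which is gauge symmetric in its natural filtration.

\begin{theorem}\label{thm_laws}
The construction of Lemma \ref{lem_direct} is a bijection from the laws of reduced invariant triplets onto the gauge symmetric laws. Its inverse is given by \eqref{eq_recover}. Moreover, the law of a semimartingale $Z$ is gauge symmetric if and only if $T_{g,s}D$ has the law of $D$ for all $g\in\G$ and $s\geq0$.
\end{theorem}
\begin{proof}
A reduced invariant triplet directs a semimartingale whose law depends only on the law of the triplet. By Theorem \ref{thm_main} this semimartingale is gauge symmetric in some filtration, and so in its natural one. The map is onto by the same theorem, and it is one to one by \eqref{eq_recover}.

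The last condition is clearly necessary. Assume that it holds, and let $\F_t$ be the natural filtration of $Z$, which is also that of $D$. Let $F\in\F_s$ and $s'>s$. Up to a null set $F$ depends only on $D|_{[0,s']}$, which is not changed by $T_{g,s'}$. So $(1_F,T_{g,s'}D)$ has the law of $(1_F,D)$. As $s'\downarrow s$, the coordinates of $T_{g,s'}D$ converge pointwise to those of $T_{g,s}D$. This gives condition (b).
\end{proof}

For the ordinary characteristics we obtain the following consequence.

\begin{corollary}
The characteristics $(b,A,\nu)$ of a gauge symmetric semimartingale satisfy \eqref{eq_invariance} almost surely. In the natural filtration they are also $\I$-measurable. Conversely, a semimartingale whose characteristics are $\F_0$-measurable and satisfy \eqref{eq_invariance} is gauge symmetric.
\end{corollary}
\begin{proof}
The first assertion is (c) with $E=\Omega$. The last one is (d), with the triplet $(b,A,\nu)$ and $\HH_t=\F_t$.

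For the second one, let $\mathcal{E}_t\subset\F_t$ be the filtration generated by the reduced triplet. By Lemma \ref{lem_direct}, the conditional law of $D|_{[0,t]}$ given $\mathcal{E}_\infty$ is $\mathcal{E}_t$-measurable. So $\mathcal{E}_t$-local martingales are $\F_t$-local martingales. The processes $X-B$ and $f*\mu-f*\eta$ are $\F_t$-local martingales as well. Hence $b$ and $\nu$ are the predictable finite variation part of $B$ and the compensator of $\eta$ in the filtration $\mathcal{E}_t$, and so they are $\I$-measurable. The same was shown for $A$ in the proof of Theorem \ref{thm_main}.
\end{proof}

\subsection{Examples}

\subsubsection{Compact groups}

Let $\G$ be compact, with Haar probability $dg$. By the proof of Lemma \ref{lem_average} and the Peter--Weyl theorem, $q_m\to dg$ weakly. So the reduced triplet is
$$B=\int_\G X^g\,dg,\qquad C=(1-\Pi)A(1-\Pi)^T,\qquad\eta=\sum_{t:\,\Delta Z_t\neq1_N}\delta_t\otimes\int_\G\delta_{\Xi_g(\Delta Z_t)}\,dg.$$
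In particular $\eta^c=0$. Given the triplet, the times and the orbits of the jumps are known, the jumps are independent and uniform on their orbits, and $W$ is an independent Gaussian martingale. For $N=\R$, $\G=\{\pm1\}$ and odd $h$, we find $B=0$ and $C=A$, and we recover Ocone's description.

\subsubsection{The characteristics alone do not decide gauge symmetry}

Let $N=\R$ and $\G=\{\pm1\}$. Under $\PP_0$, let $V$ be a Brownian motion and let $\sigma$ be independent of $V$ and uniform on $\{1,2\}$. Put
$$Z_t=V_{t\wedge1}+\sigma(V_t-V_{t\wedge1}),\qquad\epsilon=(2\sigma-3)\operatorname{sgn}(V_1),\qquad d\PP_1=\left(1+\frac{\epsilon}{2}\right)d\PP_0.$$
Under both measures $V$ is a Brownian motion whose increments after time $1$ are independent of $(V|_{[0,1]},\sigma)$. So under both measures $Z$ is a continuous martingale in its natural filtration, with characteristics $(0,[Z,Z],0)$. These are invariant functionals of the path and they satisfy \eqref{eq_invariance}.

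Under $\PP_0$ the triplet $(0,[Z,Z],0)$ directs $Z$, so $Z$ is gauge symmetric. Under $\PP_1$ it is not, because $\epsilon$ is an odd functional of $Z$ with mean $1/2$. Thus no condition involving only the characteristics and the null sets can be equivalent to gauge symmetry. In particular the conditioning in (c) cannot be omitted.

\subsubsection{A non-compact group with a Poisson component}

Let $N=\R^2/\mathbb{Z}^2$, let $c$ be irrational, and put $\psi(z)=\sin^2\pi z^1+\sin^2\pi z^2$. Let $\G=\R$ act by the flow of $V=\psi\,(\partial_1+c\,\partial_2)$, a classical Stepanoff flow. The measure $\kappa=\psi^{-1}dz$ on $N^\times$ is invariant and infinite, and it integrates $\ell$. Since $V$ vanishes to second order at $0$, we have $\Upsilon_g=1$, and
$$\int\rho_g\,d\kappa=\int_0^g\int(Vh)\circ\Xi_s\,d\kappa\,ds=g\int_N(\partial_1+c\,\partial_2)h\,dz=0.$$
So the triplet $(0,0,dt\otimes\kappa)$ is invariant. Every line of slope $c$ which avoids $0$ is a single orbit. By the ergodicity of the linear flow, invariant sets have $\kappa$-measure $0$ or $\infty$, and the triplet is reduced. It directs a gauge symmetric L\'evy process for which $\eta=\eta^c$. Here $\I$ is trivial, although no gauge transformation changes the random set of jump times.

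\section{Time symmetries}\label{sec_time}

\subsection{Characterization of time symmetric semimartingales}

Let $\Gamma$ be a smooth action of the multiplicative group $(0,\infty)$ on $N$ which fixes $1_N$. For $r>0$, the symbols $\Upsilon_r$, $O_r$, $\rho_r$ and $U^r$ refer to this action. A \emph{time change} is a process $\beta_t=\int_0^t\beta'_s\,ds$ tending to infinity, where $\beta'$ is predictable and locally bounded in $(0,\infty)$. We denote its inverse by $\alpha$. As in \cite[Definition 4.2]{ADMU1}, $Z$ is \emph{time symmetric} if, for every time change, the process
$$Z'_t=\tilde Z_{\alpha_t},\qquad d\tilde Z_t=\Gamma_{\beta'_t}(dZ_t),$$
has the law of $Z$. Continuous time changes preserve local martingales, and commute with brackets, stochastic integrals and compensators (see \cite[Theorem 4.1]{ADMU1}). So the development $D'$ of $Z'$ is $D^{\beta'}$ read at the times $\alpha_t$.

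A \emph{L\'evy triplet} $(b_0,A_0,\nu_0)$ consists of a vector, a positive semidefinite matrix and a measure on $N^\times$ which integrates $\ell$. We call it \emph{stable} if, for all $r>0$,
\begin{equation}\label{eq_stable}
\Upsilon_rb_0+\frac12O_r(A_0)+\int\rho_r\,d\nu_0=rb_0,\qquad\Upsilon_rA_0\Upsilon_r^T=rA_0,\qquad\Gamma_{r*}\nu_0=r\nu_0.
\end{equation}
Equations of this form are given for L\'evy processes in \cite[Theorem 4.8]{ADMU1}.

\begin{theorem}\label{thm_time}
A semimartingale $Z$ is time symmetric with respect to $\F_t$ if and only if there are a filtration $\HH_t\supset\F_t$ and an $\HH_0$-measurable, almost surely stable, random L\'evy triplet $(b_0,A_0,\nu_0)$ such that $Z$ is an $\HH_t$-semimartingale with characteristics $(b_0t,A_0t,dt\otimes\nu_0)$. The random L\'evy triplet is almost surely unique.
\end{theorem}
\begin{proof}
Suppose that the condition holds. By \eqref{eq_transform} and \eqref{eq_stable}, the $\HH_t$-characteristics of $\tilde Z$ are $(b_0\beta_t,A_0\beta_t,d\beta_t\otimes\nu_0)$. Hence those of $Z'$ in the filtration $\HH_{\alpha_t}$ are $(b_0t,A_0t,dt\otimes\nu_0)$. So $Z$ and $Z'$, in the filtrations $\HH_t$ and $\HH_{\alpha_t}$, are directed by the same triplet. They have the same law by Lemma \ref{lem_direct}.

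Conversely, let $Z$ be time symmetric. We show that its increments are contractable, and then follow the classical martingale proof of the theorems of Ryll-Nardzewski and B\"uhlmann (see \cite[Chapter 1]{Kallenberg}).

Let $s<u<t$ and $F\in\F_s$. Take the function $\beta$ which is the identity on $[0,s]$, maps $[s,t]$ linearly onto $[s,u]$, and has slope $1$ afterwards. For this function $\theta_uD'=\theta_tD$. Apply the time change equal to $\beta$ on $F$ and to the identity outside $F$. We obtain $\EE[1_F\Phi(\theta_tD)]=\EE[1_F\Phi(\theta_uD)]$ for every bounded measurable $\Phi$. The same holds for the complement of $F$. Letting $u\downarrow s$, we find that $(1_F,\theta_tD)$ and $(1_F,\theta_sD)$ have the same law.

Thus $\PP(F\mid\theta_tD)$ and $\PP(F\mid\theta_sD)$ have the same $L^2$ norm. The first is a conditional expectation of the second, so they are equal. Letting $t\to\infty$ gives
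$$\PP(F\mid\theta_sD)=\PP(F\mid\J),\qquad\J=\bigcap_t\sigma(\theta_tD).$$
Hence $\F_s$ and $\theta_sD$ are independent given $\J$.

Next let $0<u<v$ and $0<u'<v'$, put $r=(v'-u')/(v-u)$, and take $t>\max(v,v')$. Choose a deterministic piecewise linear $\beta$ which maps $[u,v]$ linearly onto $[u',v']$ and is the identity after $t$. Then $\theta_tD'=\theta_tD$. So, for every coordinate $U$,
\begin{equation}\label{eq_scaling}
U^r_v-U^r_u\quad\mbox{and}\quad U_{v'}-U_{u'}\quad\mbox{have the same conditional law given }\J.
\end{equation}
By right continuity this remains true if $u=0$ or $u'=0$.

The case $r=1$ shows that, given $\J$, each coordinate $U$ is a L\'evy process. Its jumps are bounded, so it has finite conditional moments, and its conditional mean is of the form $m_Ut$. Let $\HH_t$ be generated by $\F_t$ and $\J$. Localizing on the events $\{\EE[U_1^2\mid\J]\leq R\}$, we see that $U_t-m_Ut$ is an $\HH_t$-local martingale. Therefore $Z$ is an $\HH_t$-semimartingale with characteristics $(b_0t,A_0t,dt\otimes\nu_0)$, where $b_0$, $A_0$ and $\nu_0$ are the conditional means of $X_1$, $A_1$ and $\mu((0,1]\times\cdot)$. The measure $\nu_0$ integrates $\ell$, because $\ell*\mu$ is a coordinate.

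Taking conditional means in \eqref{eq_scaling} gives $m_{U^r}=r\,m_U$. This is \eqref{eq_stable}, almost surely for all rational $r$, and so for all $r$. Uniqueness follows from the law of large numbers, $m_U=\lim_{t\to\infty}U_t/t$.
\end{proof}

\subsection{Semimartingales with both symmetries}

The full group of stochastic transformations of \cite[Section 5]{ADMU1} is available for a noise which has both a gauge symmetry group and a time symmetry. We can now list these noises.

\begin{corollary}
A semimartingale is both time symmetric for $\Gamma$ and gauge symmetric for $\Xi$ if and only if it is as in Theorem \ref{thm_time} and $(b_0t,A_0t,dt\otimes\nu_0)$ satisfies \eqref{eq_invariance} almost surely.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm_time} and from (d)$\Rightarrow$(a) in Theorem \ref{thm_main}, applied in the filtration $\HH_t$.

For the necessity, the functional $\lim_{t\to\infty}U_t/t$ takes the value $m_U$ at $D$ and the value $m_{U^g}$ at $T_{g,s}D$. By condition (b), $(D|_{[0,s]},m_{U^g})$ and $(D|_{[0,s]},m_U)$ have the same law for every $s$. So $(D,m_{U^g})$ has the law of $(D,m_U)$. Since $m_U$ is a function of $D$, we get $m_{U^g}=m_U$ almost surely, and these identities are \eqref{eq_invariance}.
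\end{proof}

\end{document}
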